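\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\mincode}{\mathcal{C}_{\rm min}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Convexity of 3-sparse neural codes is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a neural code with at most three neurons per codeword can be realized by convex open sets. The bound three is best possible. Moreover, the non-convex codes of this kind are not recursively enumerable, so no effective list of obstructions detects all of them. These statements remain true for minimal codes of pure two-dimensional complexes, and for realizations in any fixed dimension $d\geq 21$.
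\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{neural code} records which groups of neurons are active together; formally, it is a family of subsets of $[n]=\{1,\dots,n\}$. The code is \emph{convex} when these groups are the intersection patterns of $n$ convex open sets in some Euclidean space. The model comes from hippocampal place cells~\cite{OD}, each of which responds to a roughly convex part of the environment. Since~\cite{CIVY}, the main problem of the subject has been to tell from a code whether it is convex.

Much of the work on this problem is a search for obstructions. Local obstructions came first~\cite{Curto,GI}, but they miss some non-convex codes~\cite{LSW}. Ruys de Perez, Matusevich, and Shiu~\cite{wheels} added wheels, gave three combinatorial tests for them, and showed that nothing more is needed on five neurons.

Sparse codes, in which few neurons fire at once, are a natural place to look for a complete answer. Jeffs \emph{et al.}~\cite{sparse} characterized convexity for $2$-sparse codes and asked for a characterization of the convex $k$-sparse codes for larger $k$. The case $k=3$ looked promising: links are graphs, so local obstructions are easy to find, and on five neurons there are no other obstructions~\cite{GP}. Chen, Frick, and Shiu~\cite{CFS} asked whether this persists. A six-neuron wheel shows that it does not~\cite{wheels}. The computer search in the same article left unresolved $1004$ of the $2101$ minimal codes of connected pure two-dimensional complexes on six vertices.

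We show that the convex $3$-sparse codes have no effective characterization. Convexity is undecidable even for minimal codes of pure two-dimensional complexes, and every sound test for non-convexity that a computer can carry out misses infinitely many of them (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Thus convexity of $k$-sparse codes is decidable exactly when $k\leq 2$. One of our lemmas also removes the restriction to six neurons from the theorem of~\cite{wheels} on decomposable codes (Corollary~\ref{cor:decomposable}).

The closest earlier results on algorithms are the following. Recognizing good-cover codes is undecidable~\cite{CFS}, but the proof rests on contractibility of high-dimensional links. Kunin, Lienkaemper, and Rosen~\cite{KLR} proved that recognizing convex codes is $\exists\R$-hard, with no bound on the size of codewords. Bukh and Jeffs~\cite{BJ} proved that convexity in the plane is decidable. All three articles raise the question of decidability for convex codes in general.

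Our proof uses one geometric principle, the order-forcing argument behind wire wheels~\cite{JLY,wheels}. It lets a code force convex sets to copy vectors and to eliminate coordinates, and hence to run an iterated function system. We take that system from Dube~\cite{Dube}. The main difficulty is to carry out these operations, with feedback, while no point lies in four sets. We do so by passing each vector from one thin tube to the next. Every passage adds noise and weakens the signal, so the computation is designed to tolerate both.

The article is organized as follows. Section~\ref{sec:prelim} collects background, and Section~\ref{sec:main} states the main results. Section~\ref{sec:networks} encodes an undecidable problem in networks of convex cones. Section~\ref{sec:codes} translates networks into conditions on a code, and Section~\ref{sec:realize} builds $3$-sparse realizations. Section~\ref{sec:pure} passes to pure codes and completes the proofs. Open questions appear in Section~\ref{sec:discussion}.

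\section{Preliminaries}\label{sec:prelim}

A \emph{code} is a family $\code\subseteq 2^{[n]}$ containing $\varnothing$; its members are \emph{codewords}. It is \emph{$k$-sparse} if every codeword has at most $k$ elements. Open sets $U_1,\dots,U_n\subseteq\R^d$ \emph{realize} the code whose codewords are the sets $\{i : p\in U_i\}$ for $p\in\R^d$. The points that give a codeword $c$ form the \emph{atom} of $c$. A code is \emph{convex} if it has a realization by convex open sets. Taking products with $\R$ raises the dimension of a realization, and forgetting some of the sets shows that restrictions of convex codes are convex.

The \emph{neural complex} $\Delta(\code)$ consists of all subsets of codewords. A complex is \emph{pure} if its facets have equal dimension. A nonempty face is \emph{mandatory} if its link is not contractible. The \emph{minimal code} $\mincode(\Delta)$ consists of $\varnothing$, the facets of $\Delta$, and its mandatory faces. A code has \emph{no local obstructions} if it contains all mandatory faces of its neural complex. For a $3$-sparse code this is decidable, since a graph is contractible exactly when it is a tree.

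\begin{proposition}[{\cite{Cruz,Curto,GI}}]\label{prop:prior}
A convex code has no local obstructions. A code that contains all intersections of its maximal codewords is convex.
\end{proposition}

An instance of the \emph{infinite Post correspondence problem} is a list $(\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m)$ of pairs of nonempty words over $\{1,2\}$. A \emph{match} is an infinite sequence $i_1,i_2,\dots$ with $\alpha_{i_1}\alpha_{i_2}\cdots=\beta_{i_1}\beta_{i_2}\cdots$.

\begin{proposition}[Ruohonen~\cite{Ruohonen}; see also~\cite{HH}]\label{prop:pcp}
It is undecidable whether an instance has a match.
\end{proposition}

By K\"onig's lemma, the instances without a match are recursively enumerable. So the instances with a match are not.

We will often obtain an exact equation from strict inequalities in the following way.

\begin{lemma}\label{lem:surround}
Let $g_1,\dots,g_k$ be linear functionals. For each $\tau\in\{+,-\}^k$, let $x^\tau$ be a vector such that $g_i(x^\tau)$ has sign $\tau_i$ for all $i$. Then all the $g_i$ vanish at some convex combination of the $x^\tau$.
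\end{lemma}

\begin{proof}
Otherwise, separation gives $a\in\R^k$ with $\sum_i a_ig_i(x^\tau)>0$ for all $\tau$. This fails when $\tau_ia_i\leq0$ for all $i$.
\end{proof}

\section{Main results and chains}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $k\geq2$. From an instance of the infinite Post correspondence problem one can compute a finite list of codes, each the minimal code of a pure $k$-dimensional complex, such that:
\begin{enumerate}
\item if the instance has a match, then no code in the list is convex;
\item if the instance has no match, then some code in the list has a convex realization in $\R^{21}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $k\geq2$, and consider the minimal codes of pure $k$-dimensional complexes.
\begin{enumerate}
\item No algorithm halts on exactly the non-convex ones. The same holds for those with no convex realization in $\R^d$, for each fixed $d\geq21$.
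\item If an algorithm halts only on non-convex codes, then it fails to halt on infinitely many of the non-convex ones.
\end{enumerate}
In particular, convexity of $r$-sparse codes is decidable if and only if $r\leq2$.
\end{corollary}

The proofs are in Section~\ref{sec:pure}. For $k=2$, part (2) applies to the search for local obstructions, sprockets, wire wheels, and wheel frames from~\cite{wheels}, and to every effective extension of that search.

Almost every condition that we impose on a code has the following form.

\begin{definition}\label{def:chain}
A \emph{chain} $(v;W_1,\dots,W_r)$ consists of a neuron $v$ and disjoint nonempty sets $W_i$ of other neurons, called \emph{blocks}. Given a realization, put $U(W)=U_v\cap\bigcup_{w\in W}U_w$. The realization \emph{satisfies} the chain if:
\begin{itemize}
\item[(C1)] $U_v=U(W_1)\cup\dots\cup U(W_r)$;
\item[(C2)] $U(W_i)\cap U(W_k)=\varnothing$ whenever $|i-k|\geq2$;
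\item[(C3)] $U_v\cap U_w\neq\varnothing$ for every neuron $w$ in a block.
\end{itemize}
These conditions depend only on the code. We omit the braces around one-element blocks.
\end{definition}

\begin{example}
The non-convex $3$-sparse code of~\cite{wheels} is
\[
\{\mathbf{123},\mathbf{145},\mathbf{245},\mathbf{246},\mathbf{346},24,45,46,1,2,3,\varnothing\}.
\]
It satisfies the chain $(4;1,5,2,6,3)$, in which $4$ is the rim of its wire wheel.
\end{example}

Part (1) of the next lemma is the order-forcing argument of~\cite{JLY,wheels}.

\begin{lemma}[Order-forcing]\label{lem:order}
Suppose that a convex realization satisfies $(v;W_1,\dots,W_r)$, and that $k$ lies strictly between $i$ and $l$.
\begin{enumerate}
\item Every segment from $U(W_i)$ to $U(W_l)$ meets $U(W_k)$.
\item If an affine function is positive on $U(W_k)$ and negative on $U(W_l)$, then it is positive on $U(W_i)$.
\end{enumerate}
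\end{lemma}

\begin{proof}
A segment violating (1) would be covered by the disjoint open sets $\bigcup_{a<k}U(W_a)$ and $\bigcup_{a>k}U(W_a)$, and would meet both. For (2), join a point of $U(W_i)$ to a point of $U(W_l)$ and apply (1).
\end{proof}

\section{Networks of cones}\label{sec:networks}

Put $N=12$, and let $\xi_1,\dots,\xi_N$ be the coordinates on $\R^N$. A \emph{cone} is a nonempty convex set closed under multiplication by positive scalars. A cone $K$ is \emph{proper} if $0\notin K$ and $K\cup\{0\}$ is closed. A \emph{scale} on a proper cone is a linear functional that is positive on it.

Let $\F$ be the smallest set of functions of a parameter $\gamma>0$ that contains $1$ and $\gamma$ and is closed under sums, products, and quotients. A \emph{constant} is a nonzero vector with entries in $\F\cup\{0\}\cup-\F$.

\subsection{Solutions and strict solutions}

\begin{definition}\label{def:network}
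A \emph{network} is a finite directed graph with four kinds of nodes. For an edge $u\to v$, we call $u$ an \emph{input} of $v$, and $v$ an \emph{output} of $u$.
\begin{itemize}
\item A \emph{seed} has no inputs and is labeled by a sign vector $\sigma\in\{+,-\}^N$.
\item A \emph{constant node} has no inputs and is labeled by a constant $c$.
\item A \emph{relay} has at least one input.
\item A \emph{$j$-gate}, for $j\in[N]$, has one \emph{positive} input and one \emph{negative} input.
\end{itemize}
We require that the nodes can be listed so that each relay follows at least one of its inputs and each gate follows both. A network is \emph{ordinary} if it has no constant nodes.
\end{definition}

\begin{definition}\label{def:solution}
A \emph{solution} is a value of $\gamma$ and a cone $K_v\subseteq\R^N$ for each node $v$, such that:
\begin{itemize}
\item[(S)] for a seed, $K_v$ contains a vector with signs $\sigma$; for a constant node, $c(\gamma)\in K_v$;
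\item[(R)] for a relay, $K_u\subseteq K_v$ for each input $u$;
\item[(G)] for a $j$-gate with positive input $u$ and negative input $u'$, we have $\xi_j>0$ on $K_u$ and $\xi_j<0$ on $K_{u'}$, and $x+x'\in K_v$ whenever $x\in K_u$, $x'\in K_{u'}$, and $x_j+x'_j=0$.
\end{itemize}
A node $v$ is \emph{strict} if its condition holds with $\inte K_v$ in place of $K_v$. For $\Lambda>1$, a solution is \emph{$\Lambda$-strict} if all cones are proper, all nodes are strict, and there are scales $\ell_v$ on $K_v$ with
\begin{equation}\label{eq:gain}
\ell_v(x)>\Lambda\,\ell_u(x)\quad(x\in K_u)\ \text{ in (R)},\qquad
\ell_v(x+x')>\Lambda\bigl(\ell_u(x)+\ell_{u'}(x')\bigr)\ \text{ in (G)}.
\end{equation}
A network is \emph{robust} if it has a $\Lambda$-strict solution for every $\Lambda>1$. The value of $\gamma$ may depend on $\Lambda$.
\end{definition}

In Section~\ref{sec:realize}, strictness will absorb noise and the factor $\Lambda$ will make up for lost signal. Both are needed only along cycles.

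\begin{lemma}[Thickening]\label{lem:thicken}
Suppose that a network has a solution by proper cones, equipped with scales, such that:
\begin{itemize}
\item[(a)] every directed cycle contains a strict node;
\item[(b)] the inequalities~\eqref{eq:gain} hold after deleting the terms of those inputs that lie outside the strongly connected component of $v$.
\end{itemize}
Then it has a $\Lambda$-strict solution with the same $\gamma$.
\end{lemma}

\begin{proof}
All conditions are homogeneous, so they can be checked on compact sets of normalized vectors or pairs. List the strongly connected components so that edges between them go forward, and multiply their scales by rapidly increasing numbers. This gives~\eqref{eq:gain} in full.

By (a), the non-strict nodes span no directed cycle. Treat them one at a time, outputs before inputs. When we reach $v$, all of its outputs are strict. Replace $K_v$ by a slightly larger proper cone that contains it in its interior. By compactness, $\ell_v$ is still a scale and all conditions at the outputs of $v$ persist. Now $v$ is strict.
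\end{proof}

Call a network \emph{spread out} if it is obtained by inserting four relays on every edge of a network in which each node has at most two inputs, at most two outputs, and at most three edges in all, and each seed and gate has exactly one output.

\begin{lemma}\label{lem:spread}
From an ordinary network $\net$ one can compute a spread-out ordinary network $\net'$ such that $\net$ has a solution if $\net'$ does, and $\net'$ is robust if $\net$ is.
\end{lemma}

\begin{proof}
It suffices to repeat two operations. In the first, a new relay with the single input $u$ takes over some, possibly none, of the outputs of $u$. In the second, a new relay with the single output $v$ takes over some inputs of the relay $v$. A solution of the new network restricts to a solution of the old one.

Conversely, take a $4\Lambda^2$-strict solution of the old network. In the first case give the new relay the cone $K_u$ and the scale $2\Lambda\ell_u$. In the second give it the convex hull of its input cones and the scale $\ell_v/(2\Lambda)$. Then apply Lemma~\ref{lem:thicken}.
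\end{proof}

To \emph{test} that $\xi_j>0$ at a node $u$ means to add a $j$-gate whose positive input is $u$ and whose negative input is a new seed labeled $(-,\dots,-)$. Tests for $\xi_j<0$ are symmetric. Suppose that $K_u$ is proper, has the tested sign, and lies in a coordinate hyperplane $\{\xi_r=0\}$. Then the two new nodes can be given proper cones: a ray for the seed, and for the gate the set of sums in (G), on which $\xi_r$ does not vanish.

\subsection{Removing the constants}

The next proof adapts two classical ideas: von Staudt's arithmetic, and the replacement of an exact object by nearby ones that surround it~\cite{Mnev,Shor}.

\begin{proposition}\label{prop:constants}
From a network $\net$ one can compute an ordinary network $\net'$ such that $\net$ has a solution if $\net'$ does, and $\net'$ is robust if $\net$ is.
\end{proposition}

\begin{proof}
The \emph{basic} constants are $e_a-e_1$, for $2\leq a\leq N$, and $\gamma e_2-e_1$. Call a constant $c$ \emph{available} if there is an acyclic network with only basic constants, and a node $o$ in it, such that for every $\gamma$:
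\begin{itemize}
\item[(i)] every solution has $c(\gamma)\in K_o$;
\item[(ii)] for every open cone $\Omega\ni c(\gamma)$, some solution by proper cones has $K_o\subseteq\Omega$.
\end{itemize}
Basic constants are available, and multiplying by an element of $\F$ preserves availability. We use two further rules.

\emph{Elimination. If $c$ and $c'$ are available, $c_j=-c'_j>0$, and $c+c'$ is a constant, then $c+c'$ is available.} One $j$-gate does this.

\emph{Comparison. Let $c$ be a constant with $c_r\neq0$. If $-c_re_r-c_ae_a$ is available for each $a\neq r$ with $c_a\neq0$, then $c$ is available.} For each $\tau\in\{+,-\}^{[N]\smallsetminus\{r\}}$, take a seed whose label agrees with $c$ on the support of $c$ and with $\tau$ elsewhere. For each $a\neq r$ in the support, feed this seed and a node providing $-c_re_r-c_ae_a$ into an $r$-gate, and test that $\xi_a$ has sign $\tau_a$ at that gate. Let $o$ be a relay whose inputs are all these seeds.

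In a solution, the cone of the seed $\tau$ contains a vector $x^\tau$ such that $x^\tau_r/c_r>0$ and $x^\tau_a-x^\tau_rc_a/c_r$ has sign $\tau_a$ for every $a\neq r$. Lemma~\ref{lem:surround} gives (i). For (ii), give the seeds the rays through $c+\varepsilon\sum_{a\neq r}\tau_ae_a$, with $\varepsilon$ small. Then take the cones around the vectors $-c_re_r-c_ae_a$ narrow enough, and give each $r$-gate the set of sums in (G). This proves the rule.

Comparison shows that each $\pm e_a$ is available, and that the negative of an available constant with two nonzero entries is available. Let $R$ be the set of $f\in\F$ such that $fe_b-e_a$ is available for all $a\neq b$. The identity $e_b-e_a=(e_b-e_1)+(e_1-e_a)$ gives $1\in R$. By eliminating against these vectors, we may change either index in $fe_b-e_a$ to a third one. Hence one pair $(a,b)$ suffices for $f\in R$, and so $\gamma\in R$.

Now let $f,f'\in R$, and let $a,b,k$ be distinct. Negation gives $1/f\in R$. By comparison, $fe_b+f'e_k-e_a$ is available. The eliminations
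\[
(fe_k-e_a)+f(f'e_b-e_k)=ff'e_b-e_a,\qquad
(fe_b+f'e_k-e_a)+f'(e_b-e_k)=(f+f')e_b-e_a
\]
show that $ff'$ and $f+f'$ lie in $R$. So $R=\F$. Adding $e_a$ to $fe_b+f'e_k-e_a$ shows that $fe_b+f'e_k$ is available. Thus every constant with two nonzero entries is available. By comparison, so is every constant. All of these constructions are effective.

Replace each constant node of $\net$ by a network as above, with $o$ taking over its outputs, and merge all copies of each basic constant. By (i), a solution of the result gives a solution of $\net$. Given a $\Lambda$-strict solution of $\net$, apply (ii) with $\Omega$ the interior of the old cone, shrink the cones of the basic constants to rays, and apply Lemma~\ref{lem:thicken}. So robustness is preserved.

Finally, replace each basic constant by a relay fed by $2^{N-2}$ seeds, one for each sign vector that agrees with the constant on its support. This is $\net'$. Robustness is again preserved: give the seeds rays close to the constant, and thicken. In a solution of $\net'$, Lemma~\ref{lem:surround} shows that the new relays contain vectors $\lambda_ae_a-e_1$ and $\lambda e_2-e_1$ with $\lambda_a,\lambda>0$. Positive rescalings of the coordinates preserve solutions of ordinary networks, so we may assume that all $\lambda_a=1$. We then have a solution of the previous network with $\gamma=\lambda$.
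\end{proof}

\subsection{Encoding the correspondence problem}

The plane maps below are those of Dube~\cite{Dube}. Quadratic lifts, and the infinite Post correspondence problem, have also been used to prove undecidability for program invariants~\cite{Fijalkow,Monniaux}.

\begin{proposition}\label{prop:network}
From an instance one can compute a spread-out ordinary network that has no solution if the instance has a match, and is robust if the instance has no match.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:constants} and Lemma~\ref{lem:spread}, it suffices to construct an arbitrary network with these two properties. Using decimal notation, put
\[
G_i(p_1,p_2)=\bigl(0.\alpha_i+10^{-|\alpha_i|}p_1,\ 0.\beta_i+10^{-|\beta_i|}p_2\bigr).
\]
These contractions map the triangle $\{p_1,p_2\geq0,\ p_1+p_2\leq1\}$ into its interior. The compact set $\mathcal A$ of all points $(0.\alpha_{i_1}\alpha_{i_2}\cdots,\ 0.\beta_{i_1}\beta_{i_2}\cdots)$ is mapped into itself by each $G_i$. It meets the diagonal exactly when there is a match.

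Put $p_3=1-p_1-p_2$ and $\nu(p)=(p_1^2,p_2^2,p_3^2,2p_1p_2,2p_1p_3,2p_2p_3)$. In the coordinates $(p_1,p_2,p_3)$, each $G_i$ is a positive rational matrix with column sums $1$. Hence $\nu(G_ip)=M_i\nu(p)$ for a positive rational $6\times6$ matrix $M_i$ with column sums $1$. For $x\in\R^6$, let $\Sigma(x)$ be the sum of the entries, and let $T(x)=x_1+x_2-x_4$. Then $\Sigma(\nu(p))=1$ and $T(\nu(p))=(p_1-p_2)^2$. Let $p^0\in\mathcal A$ be the fixed point of $G_1$, which is rational.

Write vectors in $\R^{12}$ as pairs $(x,x')$ of vectors in $\R^6$. A \emph{$j$-step with center $c$}, where $c_j=-1$, is a $j$-gate whose positive input is the preceding node and whose negative input is a constant node $c$. It acts by the linear map $\xi\mapsto\xi+\xi_jc$. Start with a relay $X$ that has the constant $(\nu(p^0),0)$ as an input, and attach the following paths.
\begin{itemize}
\item For each $i\in[m]$, take a loop from $X$ back to $X$. It consists of $j$-steps with centers $(-e_j,M_ie_j)$ for $j=1,\dots,6$, followed by $(6+j)$-steps with centers $(\gamma e_j,-e_j)$ for $j=1,\dots,6$. Its net effect is $(x,x')\mapsto(\gamma(x'+M_ix),0)$.
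\item Take one more path from $X$. It consists of $j$-steps with centers $-e_j+T(e_j)e_7+e_8$ for $j=1,\dots,6$, then an $8$-step with center $-e_8-\gamma^{-1}e_7$, and then a test that $\xi_7>0$. The tested quantity is
\begin{equation}\label{eq:test}
x'_1+T(x)-\gamma^{-1}\bigl(x'_2+\Sigma(x)\bigr).
\end{equation}
\end{itemize}

In a solution, $K_X$ contains $(\nu(p),0)$ for every point $p=G_{i_1}\cdots G_{i_n}p^0$. By~\eqref{eq:test}, all these points satisfy $(p_1-p_2)^2>1/\gamma$. They are dense in $\mathcal A$, so there is no match.

Now assume that there is no match. Then $T>0$ on the compact set $D=\conv\nu(\mathcal A)$, whose points have positive entries, and $M_iD\subseteq D$. A positive matrix with column sums $1$ strictly contracts the $\ell^1$-norm on $\{\Sigma=0\}$. So a small closed $\ell^1$-neighborhood $D'$ of $D$ in $\{\Sigma=1\}$ is mapped into its relative interior by every $M_i$. We may assume that $T$ and all coordinates are positive on $D'$.

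Let $K_X$ be the cone over $D'\times[-r,r]^6$, and let $\ell_X(x,x')=\Sigma(x)$. Choose $r<1/12$ so small that, for $(x,x')\in D'\times[-r,r]^6$, each $x'+M_ix$ is interior to the cone over $D'$ and $x'_1+T(x)>0$. Give each constant node its ray, and give each step the image of $K_X$ under the steps up to it. For large $\gamma$ all sign conditions hold, including~\eqref{eq:test}, and these cones are proper. The last of them lies in $\{\xi_8=0\}$, so the test also admits proper cones. The node $X$ is strict and lies on every cycle.

Each loop multiplies $\ell_X$ by at least $\gamma/2$. Give the $n$th step of a loop the scale $(2\Lambda)^{n-13}\,\ell_X\circ L$, where $L$ is the composite of the remaining $12-n$ steps. Then (b) of Lemma~\ref{lem:thicken} holds once $\gamma>(2\Lambda)^{13}$. So the network is robust.
\end{proof}

\section{From networks to codes}\label{sec:codes}

Fix a spread-out ordinary network $\net$. To each relay $v$ attach $2^N$ new seeds, one for each sign vector, each with the single output $v$. These are the \emph{anchors} of $v$. From now on, the word ``input'' excludes anchors, while ``edge'' and ``adjacent'' include them. The nodes and the anchors are called \emph{tubes}.

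\begin{definition}\label{def:model}
The neurons associated with $\net$ are the tubes, the \emph{walls} $A_j$ and $B_j$ for $j\in[N]$, and the \emph{helpers} introduced below. A code on these neurons is a \emph{model} of $\net$ if no codeword contains both $A_j$ and $B_j$, for any $j$, and it satisfies the following chain for each tube $v$. Each occurrence of $h$ denotes a new neuron, called a helper of $v$.
\begin{itemize}
\item For a relay with outputs $w_1,\dots,w_k$, where $0\leq k\leq2$:
\[
(v;\ \{\text{anchors of }v\},\ h,\ w_1,\ h,\ \dots,\ w_k,\ h,\ \{\text{inputs of }v\}).
\]
\item For a $j$-gate with positive input $u$, negative input $u'$, and output $w$:
\[
(v;\ u,\ h,\ A_j,\ w,\ B_j,\ h,\ u').
\]
\item For a seed or anchor with label $\sigma$ and output $w$, list the pairs $\{A_1,B_1\},\dots,\{A_N,B_N\}$ in order. Insert $w$ after the $j$th pair if $w$ is an input of a $j$-gate, and after the last pair otherwise. Order the $j$th pair so that the member nearer to $w$ is $A_j$ if $\sigma_j=+$, and $B_j$ if $\sigma_j=-$. Put a helper between every two consecutive entries and at both ends.
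\end{itemize}
\end{definition}

We write $A_j$ and $B_j$ also for the sets that realize the walls.

\begin{proposition}[Convex models give solutions]\label{prop:sound}
If $\net$ has a convex model, then $\net$ has a solution.
\end{proposition}

\begin{proof}
Take a convex realization of the model in $\R^d$. The sets $A_j$ and $B_j$ are nonempty, open, convex, and disjoint. So some affine function $f_j$ is positive on $A_j$ and negative on $B_j$. Put $F=(f_1,\dots,f_N)$. For each edge $v\to w$, let $K_{vw}$ be the cone of positive multiples of points of $F(U_v\cap U_w)$. For a seed or gate $v$ with output $w$, put $K_v=K_{vw}$. For a relay $v$, let $K_v$ be the convex hull of the cones $K_{uv}$ over its inputs $u$.

If $v$ is a seed or anchor with label $\sigma$ and output $w$, then Lemma~\ref{lem:order}(2) shows that every vector of $F(U_v\cap U_w)$ has signs $\sigma$. This gives (S).

We claim that $K_v\subseteq K_{vw}$ for every edge leaving a relay $v$. Let $a\in U_u\cap U_v$ for an input $u$. For each $\sigma$, choose $d_\sigma\in U_v$ that also lies in the anchor labeled $\sigma$. By Lemma~\ref{lem:order}(1), the segment from $a$ to $d_\sigma$ meets $U_w$. By (C2), it does not do so at an endpoint. Hence $F(a)+\lambda_\sigma F(d_\sigma)\in K_{vw}$ for some $\lambda_\sigma>0$. By Lemma~\ref{lem:surround}, some convex combination of these vectors equals $F(a)$. This proves the claim, and (R) follows.

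Finally, let $v$ be a $j$-gate with inputs $u,u'$ and output $w$. By Lemma~\ref{lem:order}(2), $f_j$ is positive on the first three blocks of its chain and negative on the last three. This gives the signs in (G), and shows that $U_v\cap\{f_j=0\}\subseteq U_w$. Let $x\in K_u$ and $x'\in K_{u'}$ satisfy $x_j+x'_j=0$. By the claim, $x=\lambda F(a)$ and $x'=\lambda'F(a')$ with $a,a'\in U_v$ and $\lambda,\lambda'>0$. The point $p=(\lambda a+\lambda'a')/(\lambda+\lambda')$ lies in $U_v$ and has $f_j(p)=0$. So $x+x'=(\lambda+\lambda')F(p)\in K_v$.
\end{proof}

\section{Three-sparse realizations}\label{sec:realize}

This section proves the following partial converse.

\begin{proposition}[Robust networks have sparse models]\label{prop:complete}
If $\net$ is robust, then some $3$-sparse model of $\net$ has a convex realization in $\R^{20}$.
\end{proposition}

For each edge $u\to v$, the tube $v$ will contain a slice of the tube $u$. Apart from a small cap, all of $v$ will lie between the two hyperplanes that bound this slice. The helpers of $u$ will lie outside these hyperplanes and the helpers of $v$ between them, so that they never meet.

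\subsection{Bodies and stations}

We use coordinates $(\xi,t,y,z)\in\R^{12}\times\R\times\R^5\times\R^2$. The coordinates $\xi$ carry the computation, and the others keep the sets apart.

The \emph{sites} are the relays and the seeds of $\net$; anchors are not sites. Give each site $v$ a position $p_v=(t_v,y_v)$. The $y_v$ are distinct points on the moment curve in $\R^5$, so any six of them are affinely independent. We put $t_v=j+\frac34$ if $v$ is an input of a $j$-gate, and $t_v=N+2$ otherwise. An anchor gets the position of its relay. Give each seed or anchor $u$ a unit vector $n_u\in\R^2$, with no two parallel, and let $\kappa<1$ be the maximum of $|\langle n_u,n_{u'}\rangle|$ over $u\neq u'$.

We choose positive parameters $\delta,\eta,\varepsilon,\rho,\omega$ in this order, each sufficiently small in terms of all earlier choices. The number $\delta$ depends only on the data above. Immediately after choosing it, fix a $\Lambda$-strict solution with $\Lambda=2/\delta$, and put
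\[
P_v=\{x\in K_v:\ell_v(x)\geq1\}.
\]
For a seed $u$ of $\net$, fix $q_u\in\inte P_u$ with the prescribed signs. For an anchor $u$ labeled $\sigma$, put $q_u=\varepsilon\sigma$.

The \emph{feeders} of a relay or gate are its inputs, where an input that is a gate is replaced by its own two inputs. For each relay $v$, with outputs $w_1,\dots,w_k$, choose an affine function $s_v$ of $y$ with the following values:
\begin{itemize}
\item $0$ at $v$, and $1$ at the feeders of $v$;
\item $3i\delta$ at $w_i$ if $w_i$ is a relay, and at the output of $w_i$ if $w_i$ is a gate;
\item $3i\delta$ at $u'$ and at the input of $u'$, if $w_i$ has a second input $u'$.
\end{itemize}
Since $\net$ is spread out, these are at most five distinct sites. So $s_v$ exists, and its coefficients can be bounded independently of $\delta$.

Put $\varphi_j=\eta\,(t-j-\frac12)$, and define the walls by
\[
A_j=\{j<t<j+1,\ \max(0,\varphi_j)<\xi_j<\eta\},\qquad
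B_j=\{j<t<j+1,\ \max(0,\varphi_j)<-\xi_j<\eta\}.
\]
These $2N$ sets are convex, open, and pairwise disjoint. The \emph{slab} of an edge $u\to v$ is
\[
S_{uv}=\begin{cases}
\{|\langle z,n_u\rangle|<\rho\}&\text{if $u$ is a seed or anchor},\\
\{|s_u-3i\delta|<\delta\}&\text{if $u$ is a relay and $v$ is its $i$th output},\\
\{|\xi_j|<\varphi_j\}&\text{if $u$ is a $j$-gate}.
\end{cases}
\]
Each slab is the intersection of two open half-spaces, whose boundaries we call its \emph{faces}.

The \emph{core} of a seed or anchor $u$ is the segment given, for $0\leq t\leq N+3$, by
\[
\xi_j=(q_u)_j\,\frac{t-j-\frac14}{t_u-j-\frac14}\quad(j\in[N]),\qquad y=y_u,\qquad z=(t-t_u)\,n_u .
\]
Its \emph{body} $Y_u$ is the open $\rho^2$-neighborhood of the core. The bodies of the relays and gates are the smallest convex sets such that
\begin{equation}\label{eq:body}
Y_v=\conv\bigcup_{u\to v}T_{uv},\qquad\text{where }T_{uv}=Y_u\cap S_{uv}.
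\end{equation}
They are the increasing unions obtained by iterating~\eqref{eq:body} from empty sets, so they are open and bounded. We call $T_{uv}$ a \emph{station} of $u$. The station of a seed or anchor $u$ lies within $O(\rho)$ of $(q_u,p_u,0)$. In particular, all $|\xi_j|\leq2\varepsilon$ on the station of an anchor. Also $|z|\leq2\rho$ on all stations.

\begin{lemma}[Location of the stations]\label{lem:stations}
There is a number $C$, independent of $\delta$, such that the following hold for every edge $u\to v$.
\begin{enumerate}
\item If $u$ is a relay, then each point of $T_{uv}$ is $(1-\theta)a+\theta b$, where $\delta<\theta<15\delta$, the point $a$ lies in the convex hull of the stations of the anchors of $u$, and $b$ lies in the convex hull of the stations entering $u$ from its inputs.
\item If $u$ is not a gate, then $(t,y)$ is within $C\delta$ of $p_u$ on $T_{uv}$.
\item If $u$ is not an anchor, then $\xi\in P_u$ on $T_{uv}$.
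\item The body $Y_u$ meets $S_{uv}$ and both of its faces.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=15D+16$, where $D$ is the diameter of the set of positions. We prove (1)--(3) by induction along the iteration that defines the bodies. They are clear for seeds and anchors.

Let $u$ be a relay. By induction, $|s_u(a)|\leq\delta/2$ and $\frac12\leq s_u(b)\leq\frac32$ for all $a$ and $b$ as in (1). Since $2\delta<s_u<7\delta$ on $T_{uv}$, we get (1). The distance in (2) is then at most $\delta+15\delta(D+1)=C\delta$.

For (3), let $K$ be the convex hull of the input cones of $u$. The set $\{x\in K:\ell_u(x)=2\}$ is a compact subset of $\inte P_u$, and $P_u$ is closed under multiplication by scalars at least $1$. So $P_u$ contains the $r$-neighborhood of $\{x\in K:\ell_u(x)\geq2\}$, for some $r>0$ that depends only on the strict solution. By induction and~\eqref{eq:gain}, the vector $\theta\xi(b)$ lies in $K$ and has scale more than $\delta\Lambda=2$. The remaining term $(1-\theta)\xi(a)$ is $O(\varepsilon)$, which proves (3).

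Let $u$ be a $j$-gate with inputs $w,w'$. On $P_w$ and $P_{w'}$, the value $|\xi_j|$ exceeds $2\eta$, and it is at least a fixed multiple of $\|\xi\|$. By (2) for $w$ and $w'$,
\begin{equation}\label{eq:gate}
j+0.7<t<j+0.8\quad\text{and}\quad0.2\,\eta<\varphi_j<0.3\,\eta\qquad\text{on }Y_u.
\end{equation}
So at a point of $T_{uv}$, the vector $\xi$ lies on a segment from $P_w$ to $P_{w'}$ and has $|\xi_j|<\eta$. It is therefore within $O(\eta)$ of the point where that segment crosses $\{\xi_j=0\}$. The crossing point is one of the sums in (G), and its scale exceeds $\Lambda\geq2$. The compactness argument used for relays now gives (3).

For (4), list the nodes as in Definition~\ref{def:network} and use induction. The body of a relay contains points with $s_u\leq\delta/2$ and points with $s_u\geq\frac12$. The body of a $j$-gate contains points with $\xi_j>\eta$ and points with $\xi_j<-\eta$. For seeds and anchors, (4) is clear.
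\end{proof}

\begin{lemma}[Bodies stay in slabs]\label{lem:slabs}
Let $u\to v$ be an edge. Every other station entering $v$ has its closure in $S_{uv}$. Consequently, $Y_v\subseteq S_{uv}$ and $\overline{Y_u}\cap\overline{Y_v}=\overline{T_{uv}}$. If $v$ is a gate with output $w$, then also $Y_w\subseteq S_{uv}$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a seed or anchor. On the station of any other seed or anchor, $|\langle z,n_u\rangle|\leq\kappa\rho+O(\rho^2)$. On a station of a relay other than $v$, Lemma~\ref{lem:stations}(1) gives $|\langle z,n_u\rangle|\leq(\kappa+30\delta)\rho+O(\rho^2)$. A station of a gate entering $v$ lies in the convex hull of two such stations. All these bounds are less than $\rho$.

Suppose that $u$ is a relay and $v$ is its $i$th output. On the stations of the anchors of $v$, we have $s_u=3i\delta+O(\rho)$. If $v$ has a second input $u'$, write a point of $T_{u'v}$ as in Lemma~\ref{lem:stations}(1). The choice of $s_u$ gives $s_u(a)=3i\delta+O(\rho)$ and $s_u(b)=3i\delta+O(\delta)$. So $s_u=3i\delta+O(\delta^2)$ on $T_{u'v}$, as required.

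Suppose that $u$ is a $j$-gate. The other stations entering $v$ belong to its anchors. On them $t$ is close to $N+2$, so $|\xi_j|\leq2\varepsilon<\eta<\varphi_j$.

Now~\eqref{eq:body} gives $Y_v\subseteq S_{uv}$. The statement about closures follows, because the convex open sets $Y_u$ and $S_{uv}$ meet. For the last statement, $T_{vw}\subseteq Y_v\subseteq S_{uv}$, and $s_u=3\delta+O(\rho)$ on the stations of the anchors of $w$.
\end{proof}

\begin{lemma}[Separation]\label{lem:separate}
The bodies of distinct non-adjacent tubes have disjoint closures.
\end{lemma}

\begin{proof}
Assign to each tube a \emph{span} of at most three sites. The span of a relay consists of the relay and its feeders, and the span of a gate consists of its feeders. The span of a seed of $\net$ is that seed, and the span of an anchor is its relay. By Lemma~\ref{lem:stations}(2), the $y$-projection of a body lies within $C\delta$ of the simplex on its span. Disjoint spans give disjoint simplices, so we need only consider tubes whose spans share a site $u$.

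Such a tube is $u$ itself, an anchor of $u$, an output of $u$, or the output $w$ of a gate $v$ that has $u$ as an input. In the last case, $v$ is the only output of $u$. The non-adjacent pairs are as follows.
\begin{itemize}
\item \emph{Two anchors of $u$.} The $z$-coordinates of their cores agree only at $t=t_u$, where the $\xi$-coordinates differ. So the cores are disjoint, and $\rho$ is small.
\item \emph{Two outputs of $u$.} Their bodies lie in slabs with disjoint closures.
\item \emph{An anchor of $u$, and either an output of $u$ or $w$.} We have $s_u<\delta$ on the first body, and $s_u>2\delta$ on the second by Lemma~\ref{lem:slabs}.
\item \emph{The tubes $u$ and $w$,} where $v$ is a $j$-gate. By Lemma~\ref{lem:slabs}, a common point of the closures lies in $\overline{T_{uv}}$, where $|\xi_j|\geq2\eta$. But $|\xi_j|<0.3\,\eta$ on $Y_w$, by~\eqref{eq:body} and~\eqref{eq:gate}.\qedhere
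\end{itemize}
\end{proof}

\subsection{Caps}

The body $Y_v$ covers the open slice $T_{uv}$ of $Y_u$, but not its two ends. We cover these by adding flat caps that stay inside $Y_u$.

\begin{lemma}\label{lem:cap}
Let $W$ and $Y$ be bounded convex open sets, and let $g$ be a nonconstant affine function with a zero $x_0\in W$. Suppose that, for some $c>0$ and some bounded set $O\subseteq\{g\leq-c\}$,
\[
W\cap\{-c<g<0\}\ \subseteq\ Y\ \subseteq\ \conv\bigl((W\cap\{g<0\})\cup O\bigr).
\]
If $x$ is close enough to $x_0$ and $g(x)>0$, then $Y'=\inte\conv(Y\cup\{x\})$ satisfies
\[
Y'\cap\{g<0\}=Y,\qquad W\cap\{g=0\}\ \subseteq\ Y'\cap\{g\geq0\}\ \subseteq\ W.
\]
\end{lemma}

\begin{proof}
We may assume that $x\in W$. For $p$ with $g(p)<0$, let $\pi(p)$ be the point where the segment $[p,x]$ crosses $\{g=0\}$. The set of $p$ with $\pi(p)\in W$ is convex and contains $W\cap\{g<0\}$. It contains $O$ when $x$ is close to $x_0$, because $\|\pi(p)-x\|\leq\|p-x\|\,g(x)/c$ for $p\in O$. So it contains $Y$.

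Now $Y'$ is the union of the segments $[p,x)$ with $p\in Y$. The part $[\pi(p),x)$ lies in $W$. The part $[p,\pi(p))$ lies in $Y$, since its points near $\pi(p)$ do. Finally, a ray from $x$ through a point of $W\cap\{g=0\}$ enters $Y$ just after that point.
\end{proof}

Fix a relay or gate $v$. Starting from $Y_v$, apply Lemma~\ref{lem:cap} successively to both faces of $S_{uv}$ for every edge $u\to v$. Take $W=Y_u$, choose $x$ within $\omega$ of $x_0$, and let $O$ consist of the other stations entering $v$ and the points $x$ added earlier. The hypotheses hold by Lemmas~\ref{lem:stations}(4) and~\ref{lem:slabs}, because the two faces of $S_{uv}$ are a positive distance apart on $Y_u$. For gates, this last fact is~\eqref{eq:gate}.

Call the resulting convex open set $U_v$. For seeds and anchors, put $U_v=Y_v$. Each $U_v$ lies within $\omega$ of $Y_v$, and
\begin{equation}\label{eq:caps}
Y_u\cap\overline{S_{uv}}\subseteq U_v\quad\text{for every edge }u\to v,\qquad
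U_v\smallsetminus Y_v\subseteq\bigcup_{u\to v}Y_u .
\end{equation}
Since $\omega$ is chosen last, Lemmas~\ref{lem:slabs} and~\ref{lem:separate} and compactness give:
\begin{itemize}
\item[($*$)] The sets of non-adjacent tubes are disjoint. For an edge $u\to v$, the set $U_u\cap U_v$ lies as close to $T_{uv}$ as we wish.
\end{itemize}

\subsection{Helpers and sparsity}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
We define the helpers and verify the chains. The helpers of a tube $v$ will be pairwise disjoint convex open subsets of $Y_v$ that miss the slabs of all edges leaving $v$.

\emph{Relays.} Intersect $Y_v$ with each component of the complement of the closed slabs of the edges leaving $v$. These are the helpers, listed by increasing $s_v$. Then (C1) is~\eqref{eq:caps}. By ($*$), the block of anchors has $s_v<\delta$, the block of inputs has $s_v>\frac13$, and each output extends only slightly beyond its slab. This gives (C2). Condition (C3) follows from Lemma~\ref{lem:stations}(4) and its proof.

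\emph{Gates.} For a $j$-gate $v$, the helpers are $Y_v\cap\{\xi_j>\eta/2\}$ and $Y_v\cap\{\xi_j<-\eta/2\}$. By~\eqref{eq:gate}, the rest of $Y_v$ is covered by $A_j$, $B_j$, and the closed slab. So (C1) follows from~\eqref{eq:caps}. On the seven blocks of the chain, $\xi_j/\eta$ lies respectively in
\[
(1,\infty),\quad(\tfrac12,\infty),\quad(0,1),\quad(-\tfrac12,\tfrac12),\quad(-1,0),\quad(-\infty,-\tfrac12),\quad(-\infty,-1).
\]
This gives (C2). Condition (C3) holds because both entering stations are nonempty and $Y_v$ is convex.

\emph{Seeds and anchors.} Parametrize the core of $v$ by $t$. It meets $A_j$ and $B_j$ in two open intervals with the common endpoint $j+\frac14$. The interval on the side facing $t_v$ belongs to $A_j$ exactly when $\sigma_j=+$. Both intervals lie in $(j,j+\frac23)$. Indeed, for $j+\frac23\leq t\leq j+1$ we have $|\xi_j|\leq2\varepsilon<\varphi_j$ on the core of an anchor, and $|\xi_j|>\eta$ on the core of a seed of $\net$. So these $2N$ intervals and the point $t_v$ occur in the order of Definition~\ref{def:model}.

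For each gap between consecutive members of this list, and for each end, take the part of $Y_v$ on which $t$ lies in an open interval that covers the gap and reaches one third of the way into the neighboring wall intervals. The two helpers next to $t_v$ are instead cut off, on that side, by the faces of the slab. For small $\rho$, each wall contains the part of $Y_v$ over the closed middle third of its interval. It meets $Y_v$ only near that interval, because a line through a convex open set meets the closure of the set in the closure of their intersection. Together with~\eqref{eq:caps}, ($*$), and the disjointness of the walls, this gives (C1)--(C3).

So our sets realize a model of $\net$. It remains to show that no point $p$ lies in four of them. The graph of tubes has no triangles, so by ($*$), $p$ lies in at most two tubes. If it lies in at most one, then it lies in at most one helper and at most one wall.

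Suppose that $p\in U_u\cap U_v$ for an edge $u\to v$. If $p\in S_{uv}$, then $p$ lies in no helper of $u$. If $p\notin S_{uv}$, then $p\notin Y_v$, so $p$ lies in no helper of $v$. Hence $p$ lies in at most one helper. It suffices to show that $p$ cannot lie in both a helper and a wall.

First let $u$ be a $j$-gate. Then $|\xi_j(p)|<\eta/2$, so $p$ lies in no helper of $u$. The helpers of $v$ lie in $\{|\xi_j|<\varphi_j\}$, which misses $A_j$ and $B_j$, and no other wall contains $p$ by~\eqref{eq:gate} and ($*$).

Now let $u$ be any other tube, so that $t(p)$ is close to $t_u$. If $t_u=N+2$, then $p$ lies in no wall. If $t_u=j+\frac34$, then only $A_j$ or $B_j$ could contain $p$. Either $u$ is an input of a $j$-gate and $|\xi_j(p)|>\eta$, or $u$ is an anchor and $|\xi_j(p)|<3\varepsilon<\varphi_j(p)$. In both cases $p$ lies in no wall.
\end{proof}

\section{Pure neural codes}\label{sec:pure}

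To pass to minimal codes of pure complexes, we will place new sets inside atoms. The next lemma makes room for them. Its proof is the device of cutting caps from a ball, which Cruz \emph{et al.}~\cite{Cruz} used to prove that convexity is monotone.

\begin{lemma}\label{lem:atoms}
A code with a convex realization in $\R^d$ has one in $\R^{d+1}$ in which every atom of a codeword has nonempty interior.
\end{lemma}

\begin{proof}
Choose a point $a_c$ in the atom of each codeword $c$. Let $\Omega\subseteq\R^{d+1}$ be an open ball, centered on $\R^d\times\{0\}$, that contains all the points $(a_c,0)$. Let $H_c$ be a closed half-space that cuts from $\Omega$ a small cap around the boundary point above $a_c$. We may assume that the caps are disjoint, and that $\Omega\cap H_c\subseteq U_i\times\R$ for all $i\in c$. Put
\[
V_i=\bigl((U_i\times\R)\cap\Omega\bigr)\smallsetminus\bigcup_{c\not\ni i}H_c .
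\]
These sets are convex and open. The points of $\Omega\cap H_c$ have codeword $c$, and every other point of $\Omega$ has the same codeword as its projection.
\end{proof}

\begin{lemma}\label{lem:pure}
Fix $k\geq2$. From a $3$-sparse code $\code$ with no local obstructions one can compute a code $\code'$, which is the minimal code of a pure $k$-dimensional complex, with the following properties. If $\code'$ is convex, then so is $\code$. If $\code$ has a convex realization in $\R^d$, then $\code'$ has one in $\R^{d+1}$.
\end{lemma}

\begin{proof}
First let $k=2$. For each codeword $c$ with $|c|\leq2$, including $\varnothing$, add two codewords, each consisting of $c$ and $3-|c|$ new neurons used nowhere else. Call the result $\code'$. Its neural complex $\Delta$ is pure, two-dimensional, and disconnected.

Each nonempty codeword of $\code$ of size at most $2$ now has a disconnected link. A non-facet that contains a new neuron has a simplex as its link. A face of $\Delta(\code)$ that is not in $\code$ had a contractible link, and this link has changed at most by the addition of leaves. Hence $\code'=\mincode(\Delta)$. The code $\code$ is a restriction of $\code'$. Conversely, realize $\code$ as in Lemma~\ref{lem:atoms}. For each added codeword, represent all its new neurons by one small ball inside the atom of $c$, using disjoint balls. This realizes $\code'$.

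For $k>2$, add a set $E$ of $k-2$ further neurons to every facet of $\Delta$. A face that does not contain $E$ has a cone as its link, and the link of $E$ is the disconnected complex $\Delta$. So the new minimal code is $\{c\cup E:c\in\mincode(\Delta)\}\cup\{\varnothing\}$. It restricts to $\mincode(\Delta)$. To realize it, intersect a realization of $\mincode(\Delta)$ with a ball that meets the atom of every codeword, and use that ball for each neuron of $E$.
\end{proof}

We can now prove the results stated in Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the network $\net$ of Proposition~\ref{prop:network}. There are finitely many codes on its neurons, so we can list all $3$-sparse models of $\net$ that have no local obstructions. Apply Lemma~\ref{lem:pure} to each of them.

If the instance has a match, then $\net$ has no solution, and by Proposition~\ref{prop:sound} no model is convex. If it has no match, then $\net$ is robust. By Proposition~\ref{prop:complete}, some $3$-sparse model has a convex realization in $\R^{20}$, and by Proposition~\ref{prop:prior} this model is among those listed. Lemma~\ref{lem:pure} transfers both conclusions to the final list.
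\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that an algorithm as in (1) exists, and run it on every code in the list of Theorem~\ref{thm:main}. All of the runs halt exactly when the instance has a match. So the instances with a match are recursively enumerable, contrary to Proposition~\ref{prop:pcp} and the remark after it. An algorithm violating (2) could be repaired with a finite table, and would then violate (1).

The case $k=2$ shows that convexity of $r$-sparse codes is undecidable for $r\geq3$. In a $2$-sparse code, every nonempty intersection of two or more maximal codewords is a vertex with a disconnected link. By Proposition~\ref{prop:prior}, such a code is therefore convex exactly when it has no local obstructions (see also~\cite{sparse}), which is decidable.
\end{proof}

Lemma~\ref{lem:atoms} has one more consequence. Following~\cite{wheels}, call $\code$ \emph{decomposable} if there are disjoint sets $\varphi,\psi\subsetneq[n]$, with $\varphi\neq\varnothing$ and $\psi\in\code$, such that $c\smallsetminus\varphi=\psi$ for every codeword $c$ that meets $\varphi$. The following was proved in~\cite{wheels} for $n\leq6$ and left open for larger $n$.

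\begin{corollary}\label{cor:decomposable}
A decomposable code is convex if and only if its restrictions to $\varphi$ and to $[n]\smallsetminus\varphi$ are convex.
\end{corollary}

\begin{proof}
Restrictions of convex codes are convex. Conversely, realize both restrictions in the same dimension. We may take the first realization to be bounded and, by Lemma~\ref{lem:atoms}, assume that the atom of $\psi$ in the second has nonempty interior. Place a small copy of the first realization inside that interior.
\end{proof}

\section{Discussion}\label{sec:discussion}

Convexity of $2$-sparse codes is decided by a local test, while for $3$-sparse codes no effective list of obstructions is complete. The same jump occurs for pure codes. Those of dimension $0$ or $1$ are classified in~\cite{wheels}, and Corollary~\ref{cor:main} rules out a classification in every fixed higher dimension. Pure codes on $n$ neurons of dimension $n-2$ or $n-1$ are also classified in~\cite{wheels}. Our method does not address dimension $n-3$.

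The ambient dimension $21$ is an artifact of the construction. Convexity in the plane is decidable~\cite{BJ}, so it is natural to ask about $3$-sparse codes in $\R^3$. Our codes are also very large, and they say nothing about which six-neuron codes are convex.

Our realizations use open sets in an essential way, since the helpers of adjacent tubes touch along the faces of a slab. We have not settled whether closed-convexity of $3$-sparse codes is decidable.

Finally, our codes omit many intersections of maximal codewords, whereas the $3$-sparse example of~\cite{wheels} omits only one. Is convexity decidable for $3$-sparse codes that omit a bounded number of them? Already for a single omitted intersection, it would be interesting to know whether wheels and a few relatives form a complete set of obstructions.

\end{document}
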